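\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\I}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\title[The Calder\'on problem at large fixed frequency]{A short proof of uniqueness in the anisotropic Calder\'on problem at large fixed frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

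\begin{abstract}
Ma, Sahoo and Salo showed that the Dirichlet to Neumann map at one large frequency detects admissible perturbations of a potential on simple manifolds, and on nontrapping manifolds with stably invertible ray transform. We give a short proof of both results. One commutator identity for a damped Helmholtz operator yields the resolvent estimate and also the solutions that concentrate on a geodesic. No Gaussian beams are constructed, and the ray transform enters only through its injectivity.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Throughout, $(M,g)$ is a smooth compact Riemannian manifold with boundary, of dimension $n\ge2$. For a complex potential $q\in L^\infty(M)$ and a frequency $\lambda>0$ we put
\[
\cL_{q,\lambda}:=-\Delta_g+q-\lambda^2 .
\]
The Dirichlet to Neumann map (DN map) $\Lambda_q^\lambda$ sends $u|_{\partial M}$ to the outer normal derivative $\partial_\nu u|_{\partial M}$, where $u\in H^2(M)$ solves $\cL_{q,\lambda}u=0$. Whenever we write $\Lambda_q^\lambda$, it is understood that $\lambda^2$ is not a Dirichlet eigenvalue of $-\Delta_g+q$. The question is whether $\Lambda_{q+p}^\lambda=\Lambda_q^\lambda$, for a single large $\lambda$, forces $p=0$. As in \cite{MSS}, the perturbation $p$ is taken from the admissible class
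\[
\mathcal A_s(B):=\{p\in H^s(M)\,:\,\norm{p}_{H^s(M)}\le B\norm{p}_{L^2(M)}\}.
\]

We call $M$ \emph{nontrapping} if all its maximal geodesics have finite length, and \emph{simple} if in addition $\partial M$ is strictly convex and there are no conjugate points. The first result that we reprove is the following.

\begin{theorem}[Ma--Sahoo--Salo]\label{thm:simple}
Suppose that $(M,g)$ is simple, $s>\frac n2$ and $B>0$. Then there is $\lambda_0=\lambda_0(M,g,s,B)$ with the following property. If
\begin{equation}\label{eq:apriori}
\norm{q}_{H^s(M)}\le B,\qquad \norm{p}_{H^s(M)}\le B,\qquad p\in\mathcal A_s(B),
\end{equation}
and $\Lambda_{q+p}^\lambda=\Lambda_q^\lambda$ for some $\lambda\ge\lambda_0$, then $p=0$.
\end{theorem}

For the second result, let $M_1$ be a slightly larger manifold with $M\subset M_1^{\mathrm{int}}$, and let $\partial_+SM_1$ be the set of inward unit vectors at $\partial M_1$. The geodesic ray transform $If(x,v)$ is the integral of $f$ over the maximal geodesic of $M_1$ issued from $(x,v)\in\partial_+SM_1$. Stable invertibility and continuity of $I$, as assumed in \cite{MSS}, include the estimates
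\begin{equation}\label{eq:stable}
\norm{f}_{L^2(M_1)}\le C_1\norm{If}_{H^1(\partial_+SM_1)},\qquad
\norm{If}_{H^2(\partial_+SM_1)}\le C_2\norm{f}_{H^2(M_1)}
\end{equation}
for $f\in C_c^\infty(M^{\mathrm{int}})$. We need them only for such $f$.

\begin{theorem}[Ma--Sahoo--Salo]\label{thm:stable}
Suppose that $(M,g)$ is nontrapping and that \eqref{eq:stable} holds. Let $s>1+\frac n2$ and $B>0$. Then there is $\lambda_0=\lambda_0(M,g,s,B)$ such that, if $q$ and $p$ satisfy \eqref{eq:apriori} and $\Lambda_{q+p}^\lambda=\Lambda_q^\lambda$ for some $\lambda\ge\lambda_0$, then $p=0$.
\end{theorem}

Both theorems will be deduced from one statement. By a \emph{chord} we mean a unit speed geodesic $\gamma\colon[0,\ell]\to M$ with endpoints on $\partial M$. A chord may intersect itself and may be tangent to the boundary.

\begin{theorem}\label{thm:general}
Suppose that $(M,g)$ is nontrapping. Let $\cK$ be a compact subset of $C(M)$ such that each $f\in\cK$ vanishes on $\partial M$ and has nonzero integral over some chord. Then there is $C=C(M,g,\cK)$ with the following property. If $q\in L^\infty(M)$, if $p$ is a scalar multiple of an element of $\cK$, and if $\Lambda_{q+p}^\lambda=\Lambda_q^\lambda$ for some
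\[
\lambda\ge C\big(1+\norm{q}_{L^\infty}+\norm{p}_{L^\infty}\big),
\]
then $p=0$.
\end{theorem}

\begin{remark}
No convexity of $\partial M$ is assumed in Theorems \ref{thm:stable} and \ref{thm:general}. The constants $C$ and $\lambda_0$ come from a compactness argument, and the proof does not give their size.
\end{remark}

We turn to earlier work. At an arbitrary fixed frequency, uniqueness goes back to \cite{SyU} for Euclidean domains with $n\ge3$, to \cite{GT} for surfaces, and to \cite{DKSU,DKLS} for classes of conformally transversally anisotropic manifolds. The high frequency problem was introduced by Uhlmann and Wang \cite{UW}, who treated nonpositive curvature in dimension three. The proof of Theorem \ref{thm:stable} in \cite{MSS} combines a positive commutator estimate with Gaussian beams whose bounds are uniform over all geodesics. It requires Riccati and transport equations in invariant form, and a gluing construction for geodesics that intersect themselves. Gaussian beams also underlie the later results on connections \cite{StA}, nonlinear equations \cite{KMSSS} and lens data \cite{CKSU}.

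After the solution of the smooth anisotropic Calder\'on problem in \cite{OAI}, uniqueness on arbitrary connected manifolds and at any frequency was obtained for smooth real potentials and $n\ge3$ in \cite{CJLT}, and for bounded potentials and $n\ge2$ in \cite[Corollary 1.6]{CFKU}. The last result is stronger than the three theorems above. Its proof is a long one, which continues a Green kernel in both variables towards the diagonal and estimates it there. The purpose of this note is to show that at high frequency a much shorter argument suffices. We use no result from \cite{MSS} or from these recent papers.

The argument has two steps. First, we place $M$ in a closed manifold and add a damping term outside $M$. We then solve the damped equation with a source located near a short geodesic segment outside $M$. The commutator identity that proves the resolvent estimate also shows that the solution follows the continuation of this segment, whatever its conjugate points or self-intersections. Second, we let $\lambda\to\infty$ along a sequence of counterexamples. The normalized perturbations converge to one nonzero function, and this function can be tested on one geodesic at a time. No uniformity in the geodesic is needed.

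The tools are not new. Resolvent estimates by contradiction with defect measures are due to Lebeau \cite{Le} and Burq \cite{Bu}. The defect measure for a Helmholtz equation with a concentrating source was computed on $\mathbb R^n$ in \cite{BCKP,Bo} and, with damping, by Royer \cite{Ro}; Proposition \ref{prop:solutions} is a simple relative of those results. The use of limit measures in the Calder\'on problem appears in \cite{DKLS}.

Section \ref{sec:prelim} collects the standard facts that we use. The commutator identity and the resolvent estimate are in Section \ref{sec:resolvent}, and the special solutions are in Section \ref{sec:solutions}. The three theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:boundary} supplies the boundary determination needed to pass from Theorem \ref{thm:general} to the other two.

\section{Preliminaries}\label{sec:prelim}

From now on $M$ is nontrapping. We embed it in a closed manifold $(N,g)$ of the same dimension and extend functions on $M$ by zero. We write $\norm{\,\cdot\,}$ and $(\,\cdot\,,\,\cdot\,)$ for the $L^2$ norm and inner product. We identify $TN$ with $T^*N$ and regard functions on $N$ as functions on $TN$. The unit sphere bundle is $SN$, the geodesic flow is $\varphi_t$, and its generator is $X$.

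\subsection{The damped ray transform}
Fix $a\in C^\infty(N)$ with $a=0$ on $M$ and $a>0$ on $N\setminus M$. For $z\in SN$ and $f\in C(N)$ put
\[
E_t(z):=\exp\Big(-\int_0^t a(\varphi_{t'}z)\dif t'\Big),\qquad
Gf(z):=\int_0^\infty E_t(z)f(\varphi_tz)\dif t .
\]
Every geodesic meets $N\setminus M$ in positive time. Since $SN$ is compact, it follows that $\max E_{t_0}<1$ for some $t_0$. The relation $E_{t+t'}=E_t\cdot(E_{t'}\circ\varphi_t)$ then gives $E_t\le Ce^{-ct}$ with $c>0$. Thus $G\colon C(N)\to C(SN)$ is bounded, and
\begin{equation}\label{eq:G}
Gf(z)=\int_0^\ell E_t(z)f(\varphi_tz)\dif t+E_\ell(z)\,Gf(\varphi_\ell z),\qquad \ell\ge0 .
\end{equation}

\subsection{Defect measures}
We use the basic semiclassical calculus, for which see \cite[Chapters 5 and 14]{Zw} or \cite[Appendix E]{DZ}. If $b\in C_c^\infty(T^*N)$ and $A=\Op_h(b)$, then $A$ is bounded on $L^2(N)$ uniformly in $h$. Up to errors of norm $O(h)$,
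\begin{equation}\label{eq:calculus}
aA\equiv Aa\equiv\Op_h(ab),\quad A^*A\equiv AA^*\equiv\Op_h(|b|^2),\quad
\frac{\I}{h}[-h^2\Delta_g,A]\equiv2\Op_h(Xb).
\end{equation}
Let $h_j\to0$ and let $u_j$ be bounded in $L^2(N)$. After passing to a subsequence, $u_j$ has a \emph{defect measure}. This is a finite positive measure $\mu$ on $T^*N$ such that $(\Op_{h_j}(b)u_j,u_j)\to\int b\dif\mu$ for all $b\in C_c^\infty(T^*N)$. It has two standard properties.
\begin{enumerate}
\item[(D1)] If $Q$ is a semiclassical differential operator and $\norm{Qu_j}\to0$, then the principal symbol of $Q$ vanishes on $\supp\mu$.
\item[(D2)] If $\norm{(-h_j^2\Delta_g-1)u_j}\to0$, then $\supp\mu\subset SN$ and $\int_N f|u_j|^2\dif V_g\to\int f\dif\mu$ for all $f\in C(N)$.
\end{enumerate}
The limit in (D2) holds because ellipticity gives $\norm{u_j-\Op_{h_j}(\psi)u_j}\to0$ for any $\psi\in C_c^\infty(T^*N)$ equal to $1$ near $SN$. Below we always take $h_j=\lambda_j^{-1}$.

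\subsection{The integral identity}
Suppose $\Lambda_{q+p}^\lambda=\Lambda_q^\lambda$, and let $u,v\in H^2(M)$ solve $\cL_{q+p,\lambda}u=0$ and $\cL_{q,\lambda}v=0$. Then
\begin{equation}\label{eq:identity}
\int_M p\,uv\dif V_g=0 .
\end{equation}
Indeed, let $\tilde u$ solve $\cL_{q,\lambda}\tilde u=0$ with $\tilde u=u$ on $\partial M$. Then $\tilde u-u$ has zero Cauchy data and $\cL_{q,\lambda}(\tilde u-u)=pu$, so \eqref{eq:identity} is Green's formula.

\section{Resolvent estimate}\label{sec:resolvent}

We work with the damped operators
\[
T_{q,\lambda}:=\I\lambda^{-1}\cL_{q,\lambda}+a\colon H^2(N)\to L^2(N),\qquad T_\lambda:=T_{0,\lambda}.
\]
If $T_{q,\lambda}u$ vanishes in $M$, then $\cL_{q,\lambda}u=0$ in $M$. The next lemma is the main tool of the paper.

\begin{lemma}\label{lem:main}
Let $\lambda_j\to\infty$ and $T_{\lambda_j}u_j=F_j$. Suppose that $u_j$ and $F_j$ are bounded in $L^2(N)$, with defect measures $\mu$ and $\sigma$ respectively, and that $\supp\sigma\subset SN$. Then for all $f\in C(N)$,
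\[
\int_N f|u_j|^2\dif V_g\to\int f\dif\mu
\qquad\text{and}\qquad
\Big|\int f\dif\mu\Big|\le\sup_j\norm{u_j}\cdot\norm{Gf}_{L^2(\sigma)} .
\]
\end{lemma}

\begin{proof}
We have $(-h_j^2\Delta_g-1)u_j=-\I h_j(F_j-au_j)\to0$. By (D2), the first claim holds and $\supp\mu\subset SN$.

Let $b\in C^\infty(SN)$. Extend it to an element of $C_c^\infty(T^*N)$ and put $A=\Op_h(b)$, where $h=\lambda^{-1}$. By \eqref{eq:calculus},
\[
T_\lambda^*A+AT_\lambda=-\frac{\I}{h}[-h^2\Delta_g,A]+aA+Aa=2\Op_h\big((a-X)b\big)+O(h).
\]
Applying this to $u_j$ and pairing with $u_j$ gives
\[
2\int(a-X)b\dif\mu=\lim_{j\to\infty}\big[(u_j,A^*F_j)+(AF_j,u_j)\big].
\]
Both $\norm{AF_j}$ and $\norm{A^*F_j}$ tend to $\norm{b}_{L^2(\sigma)}$ by \eqref{eq:calculus}. Hence
\begin{equation}\label{eq:transport}
\Big|\int(a-X)b\dif\mu\Big|\le\sup_j\norm{u_j}\cdot\norm{b}_{L^2(\sigma)} .
\end{equation}
For $f\in C^\infty(N)$ we choose $b=\int_0^\ell E_t\,(f\circ\varphi_t)\dif t$. The integrand is annihilated by $\partial_t-X+a$, so $(a-X)b=f-E_\ell\,(f\circ\varphi_\ell)$. As $\ell\to\infty$, we have $b\to Gf$ and $(a-X)b\to f$ uniformly on $SN$. Thus \eqref{eq:transport} gives the second claim for smooth $f$. It extends to $C(N)$ by uniform approximation.
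\end{proof}

\begin{proposition}\label{prop:resolvent}
There is $C_0\ge1$ such that, for $\lambda\ge C_0$ and $\norm{q}_{L^\infty}\le\lambda/(2C_0)$, the operators $T_\lambda$ and $T_{q,\lambda}$ are invertible, with
\[
\norm{T_\lambda^{-1}}_{L^2\to L^2}\le C_0,\qquad
\norm{T_{q,\lambda}^{-1}-T_\lambda^{-1}}_{L^2\to L^2}\le2C_0^2\lambda^{-1}\norm{q}_{L^\infty}.
\]
\end{proposition}

\begin{proof}
We claim that, for some $C_0\ge1$, one has $\norm{u}\le C_0\norm{T_\lambda u}$ for all $\lambda\ge C_0$ and $u\in H^2(N)$. Otherwise there are $\lambda_j\to\infty$ and $u_j$ with $\norm{u_j}=1$ and $\norm{T_{\lambda_j}u_j}\to0$. Along a subsequence, Lemma \ref{lem:main} applies with $\sigma=0$. For $f=1$ it gives $\norm{u_j}\to0$, which is absurd.

So $T_\lambda$ is injective. It is a compact perturbation of the isomorphism $\I\lambda^{-1}(1-\Delta_g)$, hence it is invertible. The statements about $T_{q,\lambda}=T_\lambda+\I\lambda^{-1}q$ follow from the Neumann series.
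\end{proof}

\section{Special solutions}\label{sec:solutions}

We now apply Lemma \ref{lem:main} with $\sigma$ carried by a short piece of one orbit.

\begin{proposition}\label{prop:solutions}
Let $\lambda_j\to\infty$, and let $z=(x,v)\in SN$ with $x\notin M$. After passing to a subsequence, there are a constant $\kappa\ne0$ and functions $F_j$, bounded in $L^2(N)$ and vanishing on $M$, such that $u_j=T_{\lambda_j}^{-1}F_j$ satisfies
\[
\int_N f|u_j|^2\dif V_g\to\kappa\,Gf(z)\qquad\text{for all $f\in C(N)$ with $\supp f\subset M$.}
\]
\end{proposition}

\begin{proof}
Let $\gamma$ be the geodesic with initial data $z$. Choose $\delta>0$ so that $6\delta$ is less than both $\dist(x,M)$ and the injectivity radius of $N$. Let $(r,\theta)$, $0<r<4\delta$, be polar normal coordinates centered at $y=\gamma(-2\delta)$. Their domain does not meet $M$, and for $\theta_0=\dot\gamma(-2\delta)$ we have
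\[
\Gamma:=\gamma([0,\delta])=\{2\delta\le r\le3\delta,\ \theta=\theta_0\}.
\]
Since $|\mathrm dr|=1$, any smooth $\alpha$ with compact support in this domain satisfies
\[
T_\lambda^*(e^{\I\lambda r}\alpha)=e^{\I\lambda r}\big(-2\partial_r\alpha+(a-\Delta_gr)\alpha+\I\lambda^{-1}\Delta_g\alpha\big).
\]
Let $m>0$ be the solution of $2\partial_rm=(a-\Delta_gr)m$ with $m=1$ at $r=2\delta$. Let $\beta_j\in C^\infty(S_yN)$ be bump functions of width $\lambda_j^{-1/4}$ centered at $\theta_0$, with $\norm{\beta_j}_{L^2}=1$ and $\norm{\beta_j}_{H^2}=O(\lambda_j^{1/2})$. Put $w_j=e^{\I\lambda_jr}m\,\beta_j(\theta)$. Then for each $\chi\in C_c^\infty((0,4\delta))$,
\begin{equation}\label{eq:test}
T_{\lambda_j}^*(\chi(r)w_j)=-2\chi'(r)w_j+o(1)\quad\text{in }L^2(N).
\end{equation}

We take $F_j=\chi_0(r)w_j$, where $\chi_0\ge0$ is smooth, nonzero and supported in $[2\delta,3\delta]$. These functions are bounded in $L^2$, and so are the $u_j$ by Proposition \ref{prop:resolvent}. Pass to a subsequence so that $u_j$ and $F_j$ have defect measures $\mu$ and $\sigma$. The supports of the $F_j$ shrink into $\Gamma$, so $\supp\sigma$ lies over $\Gamma$. Also $\norm{(-\I h_jV-Vr)F_j}\to0$ for every vector field $V$ with compact support in the coordinate domain. By (D1), $\supp\sigma$ lies in the graph of $\mathrm dr$. Since $\nabla r=\dot\gamma$ on $\Gamma$, we obtain
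\[
\supp\sigma\subset\{\varphi_tz\,:\,0\le t\le\delta\}.
\]

Consider the two linear functionals $f\mapsto Gf(z)$ and $f\mapsto\int f\dif\mu$ on the space $Y=\{f\in C(N):f|_\Gamma=0\}$. If $f\in Y$ and $Gf(z)=0$, then $Gf=0$ on $\supp\sigma$ by \eqref{eq:G}, and so $\int f\dif\mu=0$ by Lemma \ref{lem:main}. The second functional is therefore a multiple of the first:
\[
\lim_{j\to\infty}\int_Nf|u_j|^2\dif V_g=\int f\dif\mu=\kappa\,Gf(z),\qquad f\in Y.
\]
This applies in particular when $\supp f\subset M$.

It remains to see that $\kappa\ne0$. Take a real $\chi$ in \eqref{eq:test} with $\chi=1$ on $[2\delta,3\delta]$. For some $c>0$ independent of $j$,
\[
c\le\int_N\chi_0|w_j|^2\dif V_g=(F_j,\chi w_j)=(u_j,T_{\lambda_j}^*(\chi w_j))=-2(u_j,\chi'w_j)+o(1).
\]
Hence $\norm{\chi'(r)u_j}$ does not tend to zero. Since $\chi'(r)^2\in Y$, this rules out $\kappa=0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

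\subsection{Proof of Theorem \ref{thm:general}}
Suppose that no constant $C$ works. Then there are $q_j\in L^\infty(M)$, nonzero multiples $p_j$ of functions $f_j\in\cK$, and frequencies $\lambda_j$ such that
\[
\Lambda_{q_j+p_j}^{\lambda_j}=\Lambda_{q_j}^{\lambda_j},\qquad
\lambda_j\ge j\big(1+\norm{q_j}_{L^\infty}+\norm{p_j}_{L^\infty}\big).
\]
We may assume that $f_j\to f\in\cK$ uniformly. The zero extension of $f$ is continuous on $N$.

Fix $z\in SN$ over $N\setminus M$, and take $F_j$, $u_j$ and $\kappa$ from Proposition \ref{prop:solutions}. The subsequence may depend on $z$, but $f$ does not. By Proposition \ref{prop:resolvent}, the functions
\[
u_j^{(1)}=T_{q_j+p_j,\lambda_j}^{-1}F_j,\qquad u_j^{(2)}=T_{\overline{q}_j,\lambda_j}^{-1}F_j
\]
exist for large $j$ and differ from $u_j$ by $o(1)$ in $L^2$. In $M$ they solve the homogeneous equations with potentials $q_j+p_j$ and $\overline q_j$. So \eqref{eq:identity} gives
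\[
0=\int_Mf_j\,u_j^{(1)}\overline{u_j^{(2)}}\dif V_g=\int_Mf|u_j|^2\dif V_g+o(1)\to\kappa\,Gf(z).
\]
Thus $Gf=0$ over $N\setminus M$, and by continuity also over $\partial M$. Along any chord $\gamma\colon[0,\ell]\to M$ we have $a=0$, and \eqref{eq:G} becomes
\[
\int_0^\ell f(\gamma(t))\dif t=Gf(\gamma(0),\dot\gamma(0))-Gf(\gamma(\ell),\dot\gamma(\ell))=0 .
\]
This contradicts $f\in\cK$. \qed

\subsection{Proof of Theorems \ref{thm:simple} and \ref{thm:stable}}
Let $k=1$ for Theorem \ref{thm:simple} and $k=2$ for Theorem \ref{thm:stable}. Then $H^s(M)$ embeds compactly in $C^{k-1}(M)$ and in $H^k(M)$. Since bounded sequences in $H^s(M)$ have weakly convergent subsequences, the set
\[
\cK=\{f\in H^s(M)\cap H_0^k(M)\,:\,\norm{f}_{L^2(M)}=1,\ \norm{f}_{H^s(M)}\le B\}
\]
is compact in $C(M)$. Its elements vanish on $\partial M$.

Suppose that some $f\in\cK$ integrates to zero over all chords. A geodesic of $M_1$ issued from $\partial M_1$ meets $M^{\mathrm{int}}$ in the interiors of at most countably many chords, so $If=0$. If $M$ is simple and $M_1$ is a simple extension, then $I$ is injective on $L^2(M)$ by \cite{SU}, and $f=0$. Under \eqref{eq:stable}, choose $f_l\in C_c^\infty(M^{\mathrm{int}})$ converging to $f$ in $H^2$. The second estimate in \eqref{eq:stable} shows that $If_l$ converges in $H^2(\partial_+SM_1)$, and by Santal\'o's formula the limit is $If=0$. The first estimate then gives $f=0$. In both cases this contradicts $\norm{f}_{L^2(M)}=1$. Hence $\cK$ satisfies the hypotheses of Theorem \ref{thm:general}.

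Now assume \eqref{eq:apriori}, $\Lambda_{q+p}^\lambda=\Lambda_q^\lambda$ and $p\ne0$. Lemma \ref{lem:boundary} below gives $p\in H_0^k(M)$, so $p/\norm{p}_{L^2(M)}\in\cK$. By Sobolev embedding, $\norm{q}_{L^\infty}+\norm{p}_{L^\infty}\le C(M,g,s)B$. Theorem \ref{thm:general} now shows that $\lambda$ is less than a constant $\lambda_0(M,g,s,B)$. \qed

\section{Boundary determination}\label{sec:boundary}

For smooth potentials the following lemma is contained in \cite[Section 8]{DKSU}. We include a proof at the regularity needed here. It uses two familiar devices, Hardy's inequality as in \cite{Br} and Runge approximation as in \cite{KV,Ge}.

\begin{lemma}\label{lem:boundary}
Let $q\in L^\infty(M)$ and $p\in C(M)$, and let $\Lambda_{q+p}^\lambda=\Lambda_q^\lambda$ for some $\lambda$. Then $p|_{\partial M}=0$. If $p\in C^1(M)$, then also $\partial_\nu p|_{\partial M}=0$.
\end{lemma}

\begin{proof}
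Here constants may depend on $q$, $p$ and $\lambda$. Let $\rho=\dist(\,\cdot\,,\partial M)$, and let $v\in C^\infty(M)$ be harmonic. Hardy's inequality $\norm{w/\rho}\le C\norm{w}_{H^1}$ for $w\in H_0^1(M)$ implies that $\norm{Wv}_{H^{-1}}\le C\norm{W}_{L^\infty}\norm{\rho v}$ for bounded $W$. Solving Dirichlet problems, we find $w_1,w_2\in H^2(M)\cap H_0^1(M)$ with
\[
\cL_{q+p,\lambda}(v+w_1)=0,\qquad\cL_{q,\lambda}(\overline v+w_2)=0,\qquad
\norm{w_1}_{H^1}+\norm{w_2}_{H^1}\le C\norm{\rho v}.
\]
By \eqref{eq:identity} and Hardy's inequality again,
\begin{equation}\label{eq:hardy}
\Big|\int_Mp|v|^2\dif V_g\Big|=\Big|\int_Mp\,(vw_2+\overline vw_1+w_1w_2)\dif V_g\Big|\le C'\norm{\rho v}^2 .
\end{equation}

Suppose the lemma fails. Then there is $x_0\in\partial M$ such that either $p$ or $p/\rho$ has a nonzero limit at $x_0$. So for some $c\in\mathbb C$ with $|c|=1$, the function $\psi=\operatorname{Re}(cp)-C'\rho^2$ is positive in $U\cap M^{\mathrm{int}}$, where $U$ is a relatively open coordinate half-ball centered at $x_0$. Fix a small closed ball $D\subset U\cap M^{\mathrm{int}}$ and put $K=(M\setminus U)\cup D$. By \eqref{eq:hardy},
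\[
\int_K\psi|v|^2\dif V_g\le\int_M\psi|v|^2\dif V_g\le0
\]
for all harmonic $v\in C^\infty(M)$. Since $\int_D\psi\dif V_g>0$, we reach a contradiction once we show that the indicator function of $D$ is a limit of such $v$ in $L^2(K)$.

Let $\phi\in L^2(K)$, extended by zero, satisfy $\int_M\phi v\dif V_g=0$ for all these $v$. Solve $\Delta_gw=\phi$ with $w\in H^2(M)\cap H_0^1(M)$. Green's formula gives $\partial_\nu w=0$ on $\partial M$. So $w$ is harmonic in the connected set $U\setminus D$ and has zero Cauchy data on $U\cap\partial M$. By unique continuation \cite{Ar}, $w=0$ in $U\setminus D$. Therefore $\int_D\phi\dif V_g=\int_U\Delta_gw\dif V_g=0$. The Hahn--Banach theorem gives the required approximation.
\end{proof}

\begin{thebibliography}{KMSSS24}

\bibitem[Ar57]{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. \textbf{36} (1957), 235--249.

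\bibitem[BCKP02]{BCKP} J.-D. Benamou, F. Castella, T. Katsaounis and B. Perthame, \emph{High frequency limit of the Helmholtz equations}, Rev. Mat. Iberoamericana \textbf{18} (2002), 187--209.

\bibitem[Bo09]{Bo} J.-F. Bony, \emph{Mesures limites pour l'\'equation de Helmholtz dans le cas non captif}, Ann. Fac. Sci. Toulouse Math. \textbf{18} (2009).

\bibitem[Br01]{Br} R. M. Brown, \emph{Recovering the conductivity at the boundary from the Dirichlet to Neumann map: a pointwise result}, J. Inverse Ill-Posed Probl. \textbf{9} (2001), 567--574.

\bibitem[Bu02]{Bu} N. Burq, \emph{Semi-classical estimates for the resolvent in nontrapping geometries}, Int. Math. Res. Not. (2002), no.~5, 221--241.

\bibitem[CFKU26]{CFKU} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk and G. Uhlmann, \emph{The anisotropic Calder\'on problem and its linearizations from local boundary measurements}, arXiv:2612.32591.

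\bibitem[CKSU26]{CKSU} M. Ceki\'c, K. Krupchyk, S. K. Sahoo and G. Uhlmann, \emph{The anisotropic Calder\'on problem for Riemannian metrics at high fixed frequency}, arXiv:2610.01280.

\bibitem[CJLT26]{CJLT} L. Chen, Y. Jiang, H. Liu and L. Tao, \emph{Determining Schr\"odinger potentials on Riemannian manifolds}, arXiv:2609.18711.

\bibitem[DKSU09]{DKSU} D. Dos Santos Ferreira, C. E. Kenig, M. Salo and G. Uhlmann, \emph{Limiting Carleman weights and anisotropic inverse problems}, Invent. Math. \textbf{178} (2009), 119--171.

\bibitem[DKLS16]{DKLS} D. Dos Santos Ferreira, Y. Kurylev, M. Lassas and M. Salo, \emph{The Calder\'on problem in transversally anisotropic geometries}, J. Eur. Math. Soc. \textbf{18} (2016), 2579--2626.

\bibitem[DZ19]{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering resonances}, Grad. Stud. Math. 200, Amer. Math. Soc., 2019.

\bibitem[Ge08]{Ge} B. Gebauer, \emph{Localized potentials in electrical impedance tomography}, Inverse Probl. Imaging \textbf{2} (2008), 251--269.

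\bibitem[GT11]{GT} C. Guillarmou and L. Tzou, \emph{Calder\'on inverse problem with partial data on Riemann surfaces}, Duke Math. J. \textbf{158} (2011), 83--120.

\bibitem[KV85]{KV} R. V. Kohn and M. Vogelius, \emph{Determining conductivity by boundary measurements II. Interior results}, Comm. Pure Appl. Math. \textbf{38} (1985), 643--667.

\bibitem[KMSSS24]{KMSSS} K. Krupchyk, S. Ma, S. K. Sahoo, M. Salo and S. St-Amant, \emph{Inverse problems for semilinear Schr\"odinger equations at large frequency via polynomial resolvent estimates on manifolds}, arXiv:2402.12903.

\bibitem[Le96]{Le} G. Lebeau, \emph{\'Equation des ondes amorties}, in Algebraic and geometric methods in mathematical physics (Kaciveli, 1993), Kluwer, 1996, 73--109.

\bibitem[MSS24]{MSS} S. Ma, S. K. Sahoo and M. Salo, \emph{The anisotropic Calder\'on problem at large fixed frequency on manifolds with invertible ray transform}, J. Lond. Math. Soc. \textbf{110} (2024), e13006; arXiv:2207.02623.

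\bibitem[OAI26]{OAI} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Ro10]{Ro} J. Royer, \emph{Semiclassical measure for the solution of the dissipative Helmholtz equation}, J. Differential Equations \textbf{249} (2010); arXiv:0911.4362.

\bibitem[St24]{StA} S. St-Amant, \emph{Gaussian beams and inverse problems for connections at high fixed frequency}, arXiv:2402.13854.

\bibitem[SU04]{SU} P. Stefanov and G. Uhlmann, \emph{Stability estimates for the X-ray transform of tensor fields and boundary rigidity}, Duke Math. J. \textbf{123} (2004), 445--467.

\bibitem[SyU87]{SyU} J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. \textbf{125} (1987), 153--169.

\bibitem[UW21]{UW} G. Uhlmann and Y. Wang, \emph{The anisotropic Calder\'on problem for high fixed frequency}, arXiv:2104.03477.

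\bibitem[Zw12]{Zw} M. Zworski, \emph{Semiclassical analysis}, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
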